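\documentclass[oneside]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{A short proof of the bound on the frequency of 0 in random signed binary expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dajani, Kalle and Maggioni proved that the digit 0 has frequency at most $\frac12$ in typical signed binary expansions produced by the random symmetric doubling maps. We give a proof of this theorem that needs only Birkhoff's Ergodic Theorem for a Bernoulli shift. It treats all parameters at once and uses no invariant densities. Independently, we give short proofs that these maps have strong random matching for almost every parameter and that strong random matching makes the invariant densities of a piecewise affine random system piecewise constant.
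\end{abstract}
\maketitle

\section{Introduction}
When a power of a group element is computed by repeated squaring, every non-zero binary digit of the exponent costs a multiplication. If inverses are cheap, as on an elliptic curve, it pays to write the exponent with the digits $-1$, $0$ and $1$ and to use the resulting freedom to create zeros, see \cite{MO}. The number of non-zero digits is called the {\em Hamming weight}. Reitwiesner showed in \cite{Rei} that it is minimised by the representation in which no two non-zero digits are adjacent.

\vskip .2cm
The ergodic properties of these minimal weight expansions were studied in \cite{DKL}. In \cite{DK} Dajani and Kalle placed them in a one-parameter family of expansions, generated by the {\em symmetric doubling maps} $S_\alpha$, $\alpha \in [1,2]$, and found that the largest typical frequency of 0 in this family is $\frac23$. Dajani, Kalle and Maggioni then introduced in \cite{DKM} the {\em random symmetric doubling maps} $R_\alpha$, for which a coin with bias $p$ decides at each step between two rules for choosing the digit. Their main result, \cite[Theorem 3.12]{DKM}, says that for all $\alpha \in [1,2]$ and $0<p<1$ the frequency of 0 in almost every expansion produced by $R_\alpha$ is at most $\frac12$.

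\vskip .2cm
The proof in \cite{DKM}, which is the only one we know of, goes through the invariant density of $R_\alpha$. This density is written as a series by the method of \cite{KM}. For almost every $\alpha$ a random version of matching reduces the series to a finite sum, whose coefficients are then estimated. The remaining parameters are reached by showing that the density depends continuously on $\alpha$.

\vskip .2cm
In this article we prove the theorem without these steps. Modulo $\alpha$ both rules act as the doubling map of a circle, and each of them can produce the digit 0 on only half of that circle. This accounts for the value $\frac12$. On the other half, all points that are congruent modulo $\alpha$ have the same image. Hence the digits are asymptotically determined by the orbit on the circle, and this shows that the frequency exists and is almost everywhere constant.

\vskip .2cm
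The merging of points at distance $\alpha$ was observed for the orbits of $1$ and $1-\alpha$ in \cite[Proposition 2.1]{DK} and \cite[Proposition 3.3]{DKM}, and \cite[Proposition 2.2]{DK} relates the orbit of 1 to the doubling map. Our contribution is to apply these ideas to typical orbits instead of critical ones. Waiting for an event that erases the initial state is a familiar device for Markov chains, see e.g.~\cite{PW}.

\vskip .2cm
The second section contains the whole proof of the theorem. The third section is not needed for it. There we give short proofs of the two general facts on matching behind the original argument, namely that strong random matching gives piecewise constant densities and that it holds for almost every $R_\alpha$. In the last section we determine when the frequency equals $\frac12$ and discuss other ways of choosing between the two rules. Results from \cite{DK,DKM,KM} are numbered as in the arXiv versions.

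\section{Random signed binary expansions}\label{s:main}

\subsection{The random symmetric doubling maps}
Fix $\alpha \in [1,2]$ and $0<p<1$, and set
\[ Z_0 = \Big( \frac{1-\alpha}{2}, \frac12 \Big] \quad \text{and} \quad Z_1 = \Big[ -\frac12, \frac{\alpha-1}{2} \Big). \]
Both intervals have length $\frac{\alpha}{2}$ and contain 0 in their closure. For $j \in \Omega = \{0,1\}$ and $x \in [-1,1]$ let $d_j(x)$ be $-1$, $0$ or $1$ according to whether $x$ lies to the left of, in, or to the right of $Z_j$. Define $T_j:[-1,1]\to [-1,1]$ by
\[ T_j(x) = 2x - d_j(x)\alpha. \]
The random symmetric doubling map of \cite{DKM} is $R_\alpha(\omega,x) = (\sigma \omega, T_{\omega_1}x)$, where $\sigma$ is the left shift on $\Omega^{\mathbb N}$. With $T_\omega^n = T_{\omega_n}\circ \cdots \circ T_{\omega_1}$ and $T_\omega^0 = \mathrm{id}$, the digits of $(\omega,x)$ are
\[ s_n(\omega,x) = d_{\omega_n}(T_\omega^{n-1}x), \qquad n \ge 1, \]
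and they satisfy $x = \alpha \sum_{n \ge 1} s_n(\omega,x)2^{-n}$. We write $m_p$ for the Bernoulli measure on $\Omega^{\mathbb N}$ that gives the symbol 0 probability $p$, and $\lambda$ for Lebesgue measure on $[-1,1]$.

\subsection{Reduction modulo $\alpha$}
Let $\mathbb T = \mathbb R/\alpha \mathbb Z$, with normalised Lebesgue measure $\nu$, and let a bar denote the image of a point or a set in $\mathbb T$. A {\em lift} of $\theta \in \mathbb T$ is a point $x \in [-1,1]$ with $\bar x = \theta$. Every $\theta$ has a lift, because $\alpha \le 2$. Since $T_j(x) \equiv 2x \pmod \alpha$,
\begin{equation}\label{q:lift}
T_\omega^n x \, \text{ is a lift of } \, 2^n \bar x \qquad \text{for all } \omega, x \text{ and } n.
\end{equation}
On $\Omega^{\mathbb N} \times \mathbb T$ consider the map and the measure
\[ F(\omega,\theta) = (\sigma \omega, 2\theta), \qquad \mathbb P = m_p \times \nu. \]
Coding $\theta/\alpha$ by its ordinary binary digits turns $F$ into a Bernoulli shift on four symbols. So $F$ preserves $\mathbb P$ and is ergodic. For $k \ge 1$ define
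\[ \begin{split}
A_k &= \{ (\omega,\theta) \, : \, s_k(\omega,x)=0 \text{ for every lift } x \text{ of } \theta \},\\
B_k &= \{ (\omega,\theta) \, : \, s_k(\omega,x)=0 \text{ for some lift } x \text{ of } \theta \}.
\end{split} \]
These sets are finite unions of products of a cylinder and an arc, and $A_k \subseteq B_k$. A pair $(\omega,\theta)$ lies in $B_1$ exactly when $\theta \in \bar Z_{\omega_1}$. Both $\bar Z_0$ and $\bar Z_1$ are half circles, so
\begin{equation}\label{q:half}
\mathbb P(B_1) = \frac12.
\end{equation}
The first lemma describes what happens outside $B_1$.

\begin{lem}\label{l:merge}
If $\theta \neq 0$ and $\theta \notin \bar Z_j$, then all lifts of $\theta$ have the same image under $T_j$.
\end{lem}

\begin{proof}
Let $x>y$ be lifts of $\theta$. Then $x-y$ is a multiple of $\alpha$ and $x-y \le 2$. If $x-y \ge 2\alpha$, then $\alpha=x=1$ and $\theta=0$, which is excluded. Hence $x-y=\alpha \ge 1$, and so $y \le 0 \le x$. Neither point equals 0 or lies in $Z_j$, while 0 is in the closure of $Z_j$. Therefore $d_j(x)=1$ and $d_j(y)=-1$, which gives $T_j(x) = 2x-\alpha = 2y+\alpha = T_j(y)$.
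\end{proof}

\begin{lem}\label{l:gap}
We have $\mathbb P(B_k \setminus A_k) \to 0$ as $k \to \infty$.
\end{lem}

\begin{proof}
Let $(\omega,\theta) \in B_k \setminus A_k$, and assume that $2^n\theta \neq 0$ for all $n$, which excludes only countably many $\theta$. Two lifts of $\theta$ have different $k$-th digits, so their orbits have not merged by time $k-1$. By \eqref{q:lift} and Lemma~\ref{l:merge} this forces $F^n(\omega,\theta) \in B_1$ for $0 \le n \le k-2$. Thus
\[ \mathbb P(B_k \setminus A_k) \le \mathbb P \Big( \bigcap_{n=0}^{k-2} F^{-n}B_1 \Big). \]
Since $F$ is ergodic and $\mathbb P(B_1)<1$, almost every orbit leaves $B_1$. So the right hand side tends to 0.
\end{proof}

\subsection{The frequency of the digit 0}
We are now ready for the main result.

\begin{thm}[cf.~Theorem 3.12 of \cite{DKM}]\label{t:main}
For every $\alpha \in [1,2]$ and every $0<p<1$ there is a constant $\pi_0(\alpha,p) \le \frac12$ such that
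\[ \lim_{N \to \infty} \frac1N \# \{ 1 \le n \le N \, : \, s_n(\omega,x)=0 \} = \pi_0(\alpha,p) \]
for $m_p \times \lambda$-a.e.~$(\omega,x) \in \Omega^{\mathbb N} \times [-1,1]$. It is given by $\pi_0(\alpha,p) = \inf_{k \ge 1} \mathbb P(B_k)$.
\end{thm}

\begin{proof}
Since $s_{n+k}(\omega,x) = s_k(\sigma^n \omega, T_\omega^n x)$, it follows from \eqref{q:lift} that for all $n \ge 0$ and $k \ge 1$,
\begin{equation}\label{q:sandwich}
1_{A_k}\big(F^n(\omega,\bar x)\big) \le 1_{\{0\}} \big(s_{n+k}(\omega,x)\big) \le 1_{B_k}\big(F^n(\omega,\bar x)\big).
\end{equation}
Let $\underline \pi(\omega,x)$ and $\overline \pi(\omega,x)$ be the lower and upper limit of the averages in the statement. Average \eqref{q:sandwich} over $n$ and apply Birkhoff's Ergodic Theorem to $F$. The preimage of a $\mathbb P$-null set under $(\omega,x) \mapsto (\omega,\bar x)$ is $m_p \times \lambda$-null, so for $m_p \times \lambda$-a.e.~$(\omega,x)$ we obtain
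\begin{equation}\label{q:bounds}
\mathbb P(A_k) \le \underline \pi(\omega,x) \le \overline \pi(\omega,x) \le \mathbb P(B_k) \qquad \text{for all } k \ge 1.
\end{equation}
By Lemma~\ref{l:gap} both limits equal $\inf_k \mathbb P(B_k)$. By \eqref{q:half} this number is at most $\frac12$.
\end{proof}

In \cite{DKM} the number $\pi_0(\alpha,p)$ is defined as the almost sure frequency of 0 for an invariant measure $m_p \times \mu_p$ with $\mu_p \ll \lambda$. By absolute continuity it is the same constant.

\section{Random matching}\label{s:matching}

\subsection{Piecewise constant densities}
In this subsection $\Omega$ is any finite or countable set and $(p_j)_{j \in \Omega}$ is a positive probability vector. Let $c_0 < \cdots < c_r$, $I=[c_0,c_r]$, $I_i = (c_{i-1},c_i)$ and $C = \{c_1, \ldots, c_{r-1}\}$. We consider maps $T_j:I \to I$ that agree on each $I_i$ with an affine map $T_{i,j}$ of slope $a_{i,j} \neq 0$, and we assume that there is a $\rho<1$ with
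\begin{equation}\label{q:expanding}
\sum_{j \in \Omega} \frac{p_j}{|a_{i,j}|} \le \rho \qquad \text{for } 1 \le i \le r.
\end{equation}
An {\em invariant density} is a probability density $f$ on $I$, extended by 0 to $\mathbb R$, such that almost everywhere
\begin{equation}\label{q:invariant}
f = \sum_{i,j} \frac{p_j}{|a_{i,j}|} \, (f 1_{I_i}) \circ T_{i,j}^{-1}.
\end{equation}
We use one standard fact, which does not involve matching: {\em under \eqref{q:expanding} an invariant density exists, and every invariant density has a version of bounded variation.} This follows from \cite{Pe} for finite $\Omega$ and from \cite{In} for countable $\Omega$. It is recorded in this form in \cite[Section 2]{KM}.

\vskip .2cm
For a string $\mathbf u = u_1 \cdots u_k$ put $T_{\mathbf u} = T_{u_k} \circ \cdots \circ T_{u_1}$ and $p_{\mathbf u} = p_{u_1}\cdots p_{u_k}$. We write $g(c^-)$ and $g(c^+)$ for the one-sided limits of a function $g$ at $c$, and $\delta_y$ for the unit mass at $y$.

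\begin{defn}\label{d:matching}
The system has {\em strong random matching} if for each $c \in C$ there are sets $U_c^-$ and $U_c^+$ of non-empty strings of bounded length, such that every $\omega \in \Omega^{\mathbb N}$ begins with exactly one string from each set, and
\begin{equation}\label{q:matching}
\sum_{\mathbf u \in U_c^-} \frac{p_{\mathbf u}}{T_{\mathbf u}'(c^-)} \, \delta_{T_{\mathbf u}(c^-)} = \sum_{\mathbf u \in U_c^+} \frac{p_{\mathbf u}}{T_{\mathbf u}'(c^+)} \, \delta_{T_{\mathbf u}(c^+)}.
\end{equation}
The {\em prematching set} $E$ consists of the points $T_{\mathbf v}(c^\pm)$, where $c \in C$ and $\mathbf v$ is a non-empty proper prefix of a string in $U_c^\pm$.
\end{defn}

This restates \cite[Definitions 2.1 and 2.2]{DKM}, with $U_c^\pm$ the union of the sets called $\Omega(y)^\pm$ there. The word ``exactly'' is left implicit in \cite{DKM}, where it is needed to cancel the tails of the series for the density. Note that $E$ is finite when $\Omega$ is finite.

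\vskip .2cm
The next result is \cite[Theorem 2.5]{DKM} without its conditions (c2) and (c3) and without the requirement that each $T_j$ is expanding. The deterministic version is \cite[Theorem 1.2]{BCMP}. The equation $\psi = \varphi + K\psi$ in the proof is a random form of the twisted cohomological equation, whose continuous solutions were studied by Baladi and Smania in \cite{BS}.

\begin{thm}\label{t:constant}
If the system has strong random matching, then every invariant density is almost everywhere constant on each open subinterval of $I$ that does not meet $E$.
\end{thm}

\begin{proof}
Consider the Banach space of functions on $I$ that have one-sided limits everywhere. Two functions are identified if these limits agree, and the norm is the supremum of their absolute values. By \eqref{q:expanding} the operator
\[ K\psi = \sum_{j \in \Omega} p_j \, \frac{\psi \circ T_j}{T_j'} \]
has norm at most $\rho$ on this space. Let $\varphi$ be a continuous function that vanishes on $E$, and put $\psi = \sum_{n \ge 0} K^n \varphi$, so that $\psi = \varphi + K\psi$.

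\vskip .1cm
We claim that $\psi$ is continuous. Let $\Delta$ be the supremum of the absolute values of its jumps. The functions $\psi$ and $K\psi$ have the same jumps, and at a point outside $C$ the jump of $K\psi$ has size at most $\rho \Delta$. Let $c \in C$. At points of $E$ the one-sided limits of $\psi$ and $K\psi$ agree. So we can start from the definition of $K\psi(c^\pm)$ and keep replacing $\psi$ by $K\psi$ in each term whose string is not yet in $U_c^\pm$. After boundedly many rounds we get
\[ K\psi(c^\pm) = \sum_{\mathbf u \in U_c^\pm} \frac{p_{\mathbf u}}{T_{\mathbf u}'(c^\pm)} \, (\psi \circ T_{\mathbf u})(c^\pm), \qquad \sum_{\mathbf u \in U_c^\pm} \frac{p_{\mathbf u}}{|T_{\mathbf u}'(c^\pm)|} \le \rho, \]
where the inequality holds because, by \eqref{q:expanding}, it holds at the start and no replacement increases the sum. Each number $(\psi \circ T_{\mathbf u})(c^\pm)$ is a one-sided limit of $\psi$ at the point $T_{\mathbf u}(c^\pm)$. Replace it by the mean of the one-sided limits of $\psi$ at that point (at an endpoint of $I$ there is only one). This changes each of $K\psi(c^-)$ and $K\psi(c^+)$ by at most $\rho\Delta/2$, and by \eqref{q:matching} it makes them equal. So the jump at $c$ also has size at most $\rho\Delta$. Hence $\Delta \le \rho \Delta$, which proves the claim.

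\vskip .1cm
Let $f$ be an invariant density. As $f$ has bounded variation, its distributional derivative $Df$ on $\mathbb R$ is a finite signed measure carried by $I$. Differentiating \eqref{q:invariant} gives
\[ Df = \sum_{i,j} \frac{p_j}{a_{i,j}} \, (T_{i,j})_* D(f1_{I_i}). \]
The continuous functions $\sum_j \frac{p_j}{a_{i,j}} \psi \circ T_{i,j}$ and $\psi - \varphi$ agree on $I_i$, and hence on its closure, which carries $D(f1_{I_i})$. Therefore
\[ \int \psi \, dDf = \sum_{i=1}^r \int (\psi-\varphi) \, dD(f1_{I_i}) = \int (\psi - \varphi) \, dDf. \]
Thus $\int \varphi \, dDf=0$ for every continuous $\varphi$ that vanishes on $E$. So $Df$ vanishes on every open subinterval of $I$ that does not meet $E$.
\end{proof}

\subsection{Matching for almost every parameter}
We return to the maps $R_\alpha$, for which $C = \{ \pm \frac12, \pm \frac{\alpha-1}{2} \}$. The following statement is part of \cite[Theorem 3.5]{DKM}. The choice of parameters in the proof is the one from \cite[Proposition 2.3]{DK}.

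\begin{prop}
For Lebesgue almost every $\alpha \in (1,2)$ the map $R_\alpha$ has strong random matching, and hence its invariant densities are piecewise constant.
\end{prop}

\begin{proof}
Let $G = (\frac12, \alpha-\frac12)$. The arc $\bar G$ is symmetric under $\theta \mapsto -\theta$ and avoids $0$, $\bar Z_0$ and $\bar Z_1$. For $t \in G$ at least one of $t$ and $t-\alpha$ lies in $[-1,1]$, and both maps send that point to $2t-\alpha$. By Lemma~\ref{l:merge} they send every lift of $\bar t$ to $2t-\alpha$.

For almost every $\alpha$ the sequence $(2^k/\alpha)_{k \ge 0}$ is dense modulo 1, so there is a $k$ with $\overline{2^k} \in \bar G$. Let $c \in C$. Since $2c \equiv \pm 1 \pmod \alpha$, for all $x$ near $c$ we have $2^{k+1}x \equiv t(x) \pmod \alpha$ with $t(x) \in G$ continuous in $x$. By \eqref{q:lift}, $T_{\mathbf u}(x) = 2t(x)-\alpha$ for every $\mathbf u \in \Omega^{k+2}$. So \eqref{q:matching} holds with $U_c^- = U_c^+ = \Omega^{k+2}$, and Theorem~\ref{t:constant} applies.
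\end{proof}

\section{Final remarks}

\subsection{The case of equality}
In \cite{DKM} it is also shown that $\pi_0(\alpha,p)=\frac12$ for $\alpha \ge \frac32$, and that the inequality is strict for $\alpha=1$ and for the matching parameters below $\frac32$. The cases $k=1,2$ of \eqref{q:bounds} settle this for all parameters.

\begin{prop}
If $\alpha \in [\frac32,2]$, then $\pi_0(\alpha,p)=\frac12$. If $\alpha \in [1,\frac32)$, then
\[ \pi_0(\alpha,p) \le \frac12 - \frac{p(1-p)(3-2\alpha)}{4\alpha} < \frac12. \]
\end{prop}

\begin{proof}
If $\alpha \ge \frac32$, then each $x \in (-\frac12,\frac12)$ is the only lift of $\bar x$. Hence $\mathbb P(A_1) = \mathbb P(B_1) = \frac12$.

Let $\alpha<\frac32$ and $J = (-\frac14, \frac{1-\alpha}{2})$, and let $H$ be the set of $(\omega,\theta)$ with $\omega_1\omega_2=01$ and $\theta \in \bar J$. The arc $\bar J$ avoids $0$ and $\bar Z_0$. So for $x \in J$ Lemma~\ref{l:merge} shows that $T_0$ sends every lift of $\bar x$ to $2x+\alpha$, which exceeds $\frac12$ and is thus not in $Z_1$. On the other hand, $2x \in Z_1$. This gives $H \subseteq F^{-1}B_1 \setminus B_2$. Since $B_2 \subseteq F^{-1}B_1$ by \eqref{q:lift}, we find
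\[ \pi_0(\alpha,p) \le \mathbb P(B_2) \le \frac12 - \mathbb P(H) = \frac12 - p(1-p)\frac{3-2\alpha}{4\alpha}. \qedhere \]
\end{proof}

\subsection{Other ways of choosing the maps}
Section~\ref{s:main} uses the measure $m_p$ only through the ergodicity of $F$. The doubling map is mixing, so $F$ is ergodic for $m \times \nu$ whenever $m$ is an ergodic shift invariant probability measure on $\{0,1\}^{\mathbb N}$. Theorem~\ref{t:main} therefore holds, with the same proof, for every such $m$.

\vskip .2cm
The upper bound even holds for each fixed sequence $\omega$. Doubling maps the half circle $\bar Z_j$, and also its complement, bijectively onto $\mathbb T$. Hence the events $\{ \theta \, : \, 2^{n-1}\theta \in \bar Z_{\omega_n} \}$, $n \ge 1$, are independent under $\nu$ and have probability $\frac12$. By \eqref{q:sandwich} with $k=1$ and the Strong Law of Large Numbers, $\overline \pi(\omega,x) \le \frac12$ for every $\omega$ and $\lambda$-a.e.~$x$. To reach the frequency $\frac23$ found in \cite{DK}, the choice between $T_0$ and $T_1$ has to depend on the number that is being expanded.

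\end{document}
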